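\documentclass[10pt,a4paper]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\C}{\mathscr C}
\newcommand{\orig}{\mathbf 0}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Lap}{\mathcal L}
\newcommand{\Lf}{\mathsf{Lf}}
\newcommand{\Bl}{\mathsf{Bl}}
\newcommand{\ff}{\mathfrak f}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\O}{\mathcal O}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Expansion for the critical point of site percolation:\\ all orders and Borel summation}
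\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the critical point of site percolation on $\Zd$ has an expansion to all orders in $1/(2d)$, with rational coefficients and factorial error bounds. The Borel transform of this expansion continues analytically along the whole positive axis, and its truncated Laplace integrals approximate the critical point to every exponential order in $d$. The proof rests on an expansion of the inverse susceptibility in trees.
\end{abstract}

\section{Introduction}

In site percolation on $\Zd$, the vertices are \emph{occupied} independently with probability $p$. The \emph{critical point} $p_c(d)$ is the infimum of those $p$ for which an infinite nearest-neighbor path of occupied vertices exists with positive probability. Set $s=1/(2d)$. The series computations of Gaunt, Sykes and Ruskin~\cite{GSR} and of Mertens and Moore~\cite{MM} predict that
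\begin{equation}\label{eq:phys}
p_c(d)=s+\frac52s^2+\frac{31}4s^3+\frac{75}2s^4+\frac{11977}{48}s^5+\frac{209183}{96}s^6+\cdots\qquad(d\to\infty).
\end{equation}
Heydenreich and Matzke~\cite{HM22} proved the first three terms, with error $\O(s^4)$, and this appears to be the best rigorous result so far. They conjectured that the expansion exists to all orders and that it is Borel summable. We prove the first conjecture, and we prove the second up to an error that is smaller than every exponential in $d$.

\begin{theorem}[Borel summation of the expansion of $p_c$]\label{thm:main}
There are rational numbers $\alpha_1,\alpha_2,\dots$ such that
\[ B(t)=\sum_{n\ge1}\frac{\alpha_n}{n!}\,t^n \]
converges near $0$ and extends holomorphically to a neighborhood of $[0,\infty)$. For every $T>0$, as $d\to\infty$,
\begin{equation}\label{eq:main}
p_c(d)=\frac1s\int_0^Te^{-t/s}B(t)\dd t+\O\big(e^{-T/s}\big).
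\end{equation}
\end{theorem}

\begin{corollary}[Expansion to all orders with factorial error bounds]\label{cor:main}
There is a constant $C$ such that, for all $d\ge2$ and all $M\ge1$,
\begin{equation}\label{eq:gevrey}
\Big|p_c(d)-\sum_{n=1}^{M-1}\alpha_ns^n\Big|\le C^M\,M!\,s^M.
\end{equation}
\end{corollary}

We also show that $\alpha_n$ is determined by the low-density series of the mean cluster size, up to order $2n-1$, in dimensions at most $n$. With the published exact enumerations this gives $\alpha_4=75/2$, the first term of~\eqref{eq:phys} beyond~\cite{HM22}. We have not recomputed the fifth and sixth terms.

\paragraph{Comparison with other models.}
For bond percolation, three terms are rigorous~\cite{HaS95,HoS06}, and van der Hofstad and Slade~\cite{HoS05} proved an expansion to all orders with rational coefficients. Hara and Slade~\cite{HaS95} did the same for self-avoiding walk. Graham~\cite{Gra} then obtained bounds of the form~\eqref{eq:gevrey} for self-avoiding walk. He conjectured that its Borel transform continues along the positive axis and that the Borel sum is the critical point. The only earlier continuation result for a $1/d$ expansion of a critical point that we know of concerns the exactly solvable spherical model~\cite{GF}.

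\paragraph{What remains open.}
Optimal truncation in~\eqref{eq:gevrey} determines $p_c(d)$ up to $e^{-cd}$ for some $c>0$. Theorem~\ref{thm:main} goes further: the coefficients determine $p_c(d)$ up to $e^{-cd}$ for \emph{every} $c$. It nevertheless falls short of Borel summability in the strict sense, which is~\eqref{eq:main} with $T=\infty$ and no error term. We do not prove that $B$ grows at most exponentially, and our constants depend on $T$. We also do not prove the expected divergence of $\sum\alpha_ns^n$.

\subsection{Strategy of proof, outline of the paper}
We pass to a Poisson version of the model and expand its inverse susceptibility as a signed sum over trees embedded in $\Zd$. An identity that holds in every configuration shows that this series, truncated at an order proportional to $d$, almost vanishes at the critical point. We then sum over the lengths of the long branches of the trees. The dimension now appears as an exponent, and each resulting diagram is a Laplace transform in $d$. The sum over diagrams converges along the whole positive axis because their total weight decays superexponentially in their size.

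Several ingredients are classical. The Bessel representation with $d$ as an exponent is the one used for the spherical model~\cite{GF,Gra}. Sorting configurations by the number of coordinates they span is standard for $1/d$ expansions~\cite{GSR,HaS95}. Inverting the two-point function so that only irreducible graphs remain is the Ornstein--Zernike expansion; see~\cite{JKM} for Poisson models. Lemma~\ref{lem:degree} is a version of the star-graph expansion~\cite{DH}. The lace expansion enters only through Proposition~\ref{prop:input}.

Section~\ref{sec:prelim} fixes notation and lists the results we quote. Section~\ref{sec:proof} derives the main results from Lemmas~\ref{lem:trunc} and~\ref{lem:laplace}. Section~\ref{sec:trees} sets up the expansion, Section~\ref{sec:bounds} bounds it, and Section~\ref{sec:analysis} proves the two lemmas.

\section{Preliminaries}\label{sec:prelim}
\subsection{Site percolation: Notation and known results}
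Let $\Omega=2d=1/s$, let $|y|$ be the $\ell^1$-norm, and put $J(y)=\ind\{|y|=1\}$ and $D=J/\Omega$. For $y\ne\orig$, let $\tau_p(y)$ be the probability that some path from $\orig$ to $y$ has all its interior sites occupied, and let $\tau_p(\orig)=0$. The cluster $\C(a)$ consists of $a$ and the occupied sites connected to $a$ in this sense. The \emph{susceptibility} is $\chi(p)=\E|\C(\orig)|=1+p\sum_y\tau_p(y)$. It is finite for $p<p_c$ and diverges as $p\nearrow p_c$~\cite{AB,AN}.

Hats denote Fourier transforms, and integrals over a torus use the uniform probability measure. Asymptotic notation refers to $d\to\infty$. Constants may depend on fixed parameters such as $T,K,R,\eps$, but never on $d$, on the density, or on a tree or diagram.

\begin{prop}[Infra-red bound, {\cite[Theorem 1.1 and Proposition 4.2]{HM20}}]\label{prop:input}
There is a constant $C$ such that, for all large $d$, all $p<p_c$ and all $\xi\neq0$,
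\[ \Omega p_c\le1+C/d,\qquad p|\widehat\tau_p(\xi)|\le C\big/\big(1-\widehat D(\xi)\big). \]
\end{prop}
We also use the elementary bound $\Omega p_c\ge1$, and the fact that $\int(1-\widehat D)^{-4}$ stays bounded as $d\to\infty$ \cite[Proposition 5.5]{HH}.

The modified Bessel function $I_y(2x)$ is the exponential generating function of the walks on $\Z$ from $0$ to $y$. The function
\[ g(x)=x-\tfrac12\log I_0(2x) \]
increases from $0$ to $\infty$ on $[0,\infty)$. We have $e^{-\Omega g(x)}=\sum_\ell e^{-\Omega x}(\Omega x)^\ell D^{*\ell}(\orig)/\ell!$. Keeping a single term at $x=\ell/\Omega$ gives
\begin{equation}\label{eq:return}
D^{*\ell}(\orig)\le e\sqrt\ell\,e^{-\Omega g(\ell/\Omega)}\qquad(\ell\ge1).
\end{equation}

\subsection{A Poisson version of the model}
Let $\eta$ be a Poisson process of intensity $\lambda$ on $\Zd\times[0,1]$. We call the first coordinate of a point its site, and we use the second to order the points. Two points are adjacent if their sites are neighbors. The sites that carry a point form site percolation with $p=1-e^{-\lambda}$. Let $\lambda_c$ correspond to $p_c$, and set
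\[ m_c=1/\lambda_c-\Omega. \]
By Proposition~\ref{prop:input}, $m_c=\O(1)$.

We use the Mecke formula \cite[Theorem 4.4]{LP}: the expected sum over ordered $j$-tuples of distinct points equals the integral against the $j$-fold intensity measure, with the remaining points replaced by a fresh copy of $\eta$. We also use the BK inequality $\p(A\circ A')\le\p(A)\p(A')$ for connection events of $\eta$~\cite{vdB}.

Let $\tau^*(y)$ be the probability that two extra points at $\orig$ and $y$ are connected through $\eta$. Then $\tau^*(y)=\tau_p(y)$ for $y\neq\orig$, and $\tau^*(\orig)=1-e^{-\Omega\lambda}$. The mean cluster size of an extra point $o$ at the origin is
\begin{equation}\label{eq:chistar}
\chi^*=1+\lambda\sum_y\tau^*(y)=\rho\chi+\gamma,\qquad\text{where }\rho=\lambda/p,\quad\gamma=1-\rho+\lambda(1-e^{-\Omega\lambda}).
\end{equation}
Proposition~\ref{prop:input} gives $\lambda|\widehat{\tau^*}|\le C/(1-\widehat D)$ for $\lambda<\lambda_c$.

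\subsection{Truncated Laplace transforms}
Write $\Lap_Tf=\int_0^Te^{-\Omega t}f(t)\dd t$ and $(f_1\star f_2)(t)=\int_0^tf_1(t')f_2(t-t')\dd t'$.

\begin{observation}[Products of transforms]\label{obs:products}
Let $U\subset\mathbb C$ be a bounded convex neighborhood of $[0,T]$. Let $f_1,\dots,f_n$ be holomorphic on $U$ and bounded by $C$. Then $f=f_1\star\dots\star f_n$ is holomorphic on $U$, and
\[ |f(t)|\le\frac{C^n|t|^{n-1}}{(n-1)!},\qquad\Big|\prod_i\Lap_Tf_i-\Lap_Tf\Big|\le\int_T^\infty e^{-\Omega t}\frac{C^nt^{n-1}}{(n-1)!}\dd t. \]
Consider a sum or integral of such products over $n\ge1$, in which the $n$-fold products have $d$-independent coefficients of total mass at most $C_1^n$. Summing the bounds shows that it equals $\Lap_T\tilde f+\O(e^{-T\Omega})$ for a bounded holomorphic function $\tilde f$ on $U$.
\end{observation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
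Let $\sum_j\Phi_j\lambda^j$ be the Taylor series of $1/\chi^*$ at $\lambda=0$, and let $\Phi_{\le n}(\lambda)$ be its partial sum up to order $n$. The next two lemmas are proved in Section~\ref{sec:analysis}.

\begin{lemma}[Truncation at the critical point]\label{lem:trunc}
For every $K>0$ and $n=\lceil K\Omega\rceil$, we have $\Phi_{\le n}(\lambda_c)=\O\big(e^{-g(K/2)\Omega/3}\big)$.
\end{lemma}

\begin{lemma}[A Laplace equation for the critical point]\label{lem:laplace}
For every $T>0$ there are a convex open neighborhood $U$ of $[0,T]$ and a holomorphic function $b$ on $\mathbb C\times U$, both independent of $d$, such that $b(m,0)$ does not depend on $m$ and
\[ 1-\Omega\lambda_c+\Lap_T\,b(m_c,\cdot)=\O\big(e^{-(T-1)\Omega}\big). \]
\end{lemma}

\subsection{The Borel transform}
\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}, except for rationality]
Fix $T>2$. Shrink $U$ so that it is bounded and so that $b$ and $\partial_tb$ are bounded for bounded $m$. Note that $1-\Omega\lambda_c=m_c/(\Omega+m_c)$. We multiply the equation of Lemma~\ref{lem:laplace} by $\Omega+m_c$ and integrate by parts. With $\beta=-b(m,0)$, this gives
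\[ m_c=\beta+H(m_c)+\O\big(e^{-(T-2)\Omega}\big),\qquad H(m)=-\Lap_T\big[\partial_tb(m,\cdot)+m\,b(m,\cdot)\big]. \]
Locally uniformly in $m$, both $H$ and $H'$ are $\O(1/\Omega)$. So $m\mapsto\beta+H(m)$ is a contraction of the disc $|m-\beta|\le1$ for large $d$, and its fixed point $m_*$ is within $\O(e^{-(T-2)\Omega})$ of $m_c$. By Lagrange inversion,
\[ m_*-\beta=\sum_{n\ge1}\frac1{2\pi\mathrm i\,n}\oint_{|m-\beta|=1}\frac{H(m)^n}{(m-\beta)^n}\dd m. \]
Observation~\ref{obs:products} yields $m_c-\beta=\Lap_Tf_1+\O(e^{-(T-2)\Omega})$, with $f_1$ bounded and holomorphic on $U$.

Also $s=\Lap_T1+\O(e^{-T\Omega})$, and $p_c=1-\exp\big(-s/(1+sm_c)\big)$ is a convergent power series in $s$ and $m_c-\beta$ without constant term. A second use of Observation~\ref{obs:products} gives $p_c=\Lap_Tf_2+\O(e^{-(T-2)\Omega})$. With $B_T(t)=\int_0^tf_2$, we get
\begin{equation}\label{eq:BT}
p_c=\Omega\,\Lap_{T'}B_T+\O\big(e^{-T'\Omega}\big)\qquad\text{for every }0<T'\le T-2.
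\end{equation}

Choose $T'$ so small that $|B_T|\le C$ on the disc $|t|\le2T'$, and set $\alpha_n=B_T^{(n)}(0)$. Cauchy's estimates give, for all $t\ge0$ and $M\ge1$,
\[ \Big|B_T(t)\ind\{t\le T'\}-\sum_{n<M}\frac{\alpha_nt^n}{n!}\Big|\le2C(t/T')^M. \]
Integrate against $\Omega e^{-\Omega t}$ and use $e^{-T'/s}\le M!\,(s/T')^M$. This proves~\eqref{eq:gevrey}, since the finitely many small $d$ only affect the constant in~\eqref{eq:BT}.

Asymptotic expansions are unique, so the $\alpha_n$ do not depend on $T$. The functions $B_T$ therefore have the same Taylor series at $0$. Their domains are convex, so they patch together to the function $B$. Now~\eqref{eq:BT} is~\eqref{eq:main}.
\end{proof}

\subsection{Identification of the coefficients}
Let $1/\chi(p)=\sum_jQ_jp^j$ near $p=0$. The next proof uses Lemma~\ref{lem:expansion}(a), which is purely combinatorial.

\begin{lemma}[Degree of $Q_j$]\label{lem:degree}
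For $j\ge1$, $Q_j$ is a rational polynomial in $d$ of degree at most $(j+1)/2$ that vanishes at $d=0$. Moreover, $|Q_j|\le(C\Omega)^j(j/\Omega)^{(j-1)/2}$ for $j\le d$.
\end{lemma}
\begin{proof}
Give each site $y$ its own parameter $p_y$. Regard $G(a,b)=\p(b\in\C(a))$ as a matrix of formal power series, whose constant term is the identity. When all $p_y=p$, we have $\sum_bG^{-1}(\orig,b)=1/\chi$.

Take a monomial of degree $j$ that occurs in $G^{-1}(\orig,b)$. Let $H$ be the graph induced by $\orig$ and the sites whose variables occur in it. Then $H$ is connected, contains $b$, and has at most $j+1$ vertices. Setting the other variables to zero shows that the monomial has the same integer coefficient in $G_H^{-1}(\orig,b)$, where $G_H$ refers to percolation on $H$.

Suppose that a cut vertex $y$ splits $H$ into $H_1$ and $H_2$. Then $G_H(a,b)=G_{H_1}(a,y)G_{H_2}(y,b)$ for $a\in H_1$ and $b\in H_2$, and symmetrically. Multiplying out shows that
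\[ G_H^{-1}=G_{H_1}^{-1}+G_{H_2}^{-1}-\ind_{yy}, \]
where matrices are extended by zero and $\ind_{yy}$ is a matrix unit. No monomial in row $\orig$ of the right-hand side involves all sites of $H\setminus\{\orig\}$, a contradiction. So $H$ is an edge or is $2$-connected.

Such a graph spans at most $|H|/2$ coordinates. This is clear for an edge or a cycle. Every other $2$-connected graph arises from a cycle by adding paths between distinct old vertices. A path with $\ell$ new vertices has $\ell+1$ edges. It uses each new coordinate at least twice and some old coordinate at least once, so it adds at most $\ell/2$ coordinates. Hence
\[ Q_j=\sum_{1\le\nu\le(j+1)/2}a_{j,\nu}\binom d\nu \]
with integers $a_{j,\nu}$ that do not depend on $d$.

By Lemma~\ref{lem:expansion}(a), the $j$th coefficient of $\chi$ is at most $(4\Omega)^j$ in absolute value. So $|Q_j|\le(8\Omega)^j$ in every dimension. Taking finite differences in $d$ gives $|a_{j,\nu}|\le2^\nu(16\nu)^j$. The stated bound follows from $\sum_{\nu\le\nu_0}\binom d\nu\le(ed/\nu_0)^{\nu_0}$.
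\end{proof}

\begin{prop}[The expansion is the formal zero of $1/\chi$]\label{prop:formal}
For every fixed $N$, $\sum_{j\le N}Q_jp_c^j=\O(\Omega^{-N/2})$.
\end{prop}
\begin{proof}
Let $n=\lceil K\Omega\rceil$ with $K>0$ small, and let $Q_{\le n}$ be the partial sum evaluated at $p=1-e^{-\lambda}$. By Lemma~\ref{lem:degree}, on the complex disc $|\lambda|\le2/\Omega$ the function $Q_{\le n}$ is bounded, and its terms with $j>N$ sum to $\O(\Omega^{-N/2})$. On this disc, $\rho=1+\O(s)$ and $\gamma=\O(s)$.

Hence $Q_{\le n}/(\rho+\gamma Q_{\le n})$ is holomorphic and bounded there. By~\eqref{eq:chistar}, its Taylor coefficients up to order $n$ are the $\Phi_j$. By Cauchy's estimates, its value at $\lambda_c$ is $\Phi_{\le n}(\lambda_c)+\O((3/4)^n)$. This is exponentially small by Lemma~\ref{lem:trunc}, and so $Q_{\le n}$ is exponentially small at $\lambda_c$ as well.
\end{proof}

Put $z=\Omega p_c$ and $q_r(z)=\sum_jz^j\,[\Omega^{j-r}]Q_j$, where $[\Omega^i]$ extracts a coefficient. By Lemma~\ref{lem:degree}, $q_r\in\mathbb Q[z]$ has degree at most $2r+1$. Since $Q_0=1$ and $Q_1=-\Omega$, Proposition~\ref{prop:formal} says that
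\begin{equation}\label{eq:iterate}
z=1+sq_1(z)+\dots+s^Mq_M(z)+\O(s^{M+1})\qquad\text{for every }M.
\end{equation}
Iteration shows that all $\alpha_n$ are rational, which completes the proof of Theorem~\ref{thm:main}. It also shows that $\alpha_n$ depends only on $Q_1,\dots,Q_{2n-1}$, and these are determined by their values for $d\le n$.

\begin{table}[h]\centering\small
\begin{tabular}{c|r|r|r|r|r|r|r}
$d$&$p$&$p^2$&$p^3$&$p^4$&$p^5$&$p^6$&$p^7$\\\hline
1&2&2&2&2&2&2&2\\
2&4&12&24&52&108&224&412\\
3&6&30&114&438&1542&5754&19574\\
4&8&56&320&1832&9944&55184&290104
\end{tabular}
\caption{Taylor coefficients of $\chi(p)$, from exact enumeration~\cite{GSR,MM}.}\label{tab}
\end{table}
Inverting the series in Table~\ref{tab} and interpolating in $d$ gives
\[ q_1=z^2+\tfrac32z^3,\qquad q_2=-4z^3-5z^4+\tfrac12z^5,\qquad q_3=11z^4+4z^5-7z^6+\tfrac{37}2z^7. \]
Then~\eqref{eq:iterate} yields $z=1+\frac52s+\frac{31}4s^2+\frac{75}2s^3+\O(s^4)$.

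\section{A tree expansion for the inverse susceptibility}\label{sec:trees}
\subsection{Trees and contacts}
A \emph{tree} $S$ is a finite rooted plane tree, and $|S|$ is its number of edges. There are at most $4^j$ trees with $|S|=j$. We write $v^-$ for the parent of a node $v$, and $<$ for the depth-first order, in which parents precede their children. The last node is the \emph{tip}, and the path from the root to the tip is the \emph{spine}. Let $\Lf(S)$ be the set of childless nodes other than the tip.

\begin{definition}[Expansion coefficients]
A \emph{contact set} $E$ is a set of pairs of distinct nodes of $S$ that are not edges of $S$. A node $u$ is a \emph{blocker} if $\{u,v\}\in E$ for some non-root node $v$ with $u<v^-$. With $\Bl(S,E)$ the set of blockers, put
\[ a(S,E)=(-1)^{|\Lf(S)|}\,\ind\{\Bl(S,E)=\Lf(S)\}. \]
A set $I$ of interior spine nodes cuts $S$ into $|I|+1$ \emph{pieces}. Each $v\in I$ is the tip of one piece and the root of the next, and the latter receives all children of $v$. A piece inherits the pairs of $E$ that it contains. Put $\pi=1$ for the one-node tree, and otherwise
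\[ \pi(S,E)=\sum_I(-1)^{|I|+1}\prod_{\text{pieces }P}a(P,E). \]
\end{definition}

\begin{lemma}[Expansion on a finite graph]\label{lem:expansion}
Let $H$ be a finite graph with totally ordered vertices, and let $\C(o)$ be the component of a vertex $o$. Let $S$ range over the subtrees of $H$ rooted at $o$, with children ordered as in $H$. Let $E$ consist of the other edges of $H$ between nodes of $S$.
\begin{itemize}
\item[(a)] For every vertex $v$, we have $\ind\{v\in\C(o)\}=\sum_{S\text{ with tip }v}a(S,E)$.
\item[(b)] Let $\C_S$ be the component of the tip of $S$ after all other nodes of $S$ are deleted from $H$. Then $\sum_S\pi(S,E)|\C_S|=1$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Explore $\C(o)$ depth first. On visiting a vertex, declare all its undiscovered neighbors to be its children. This gives a spanning tree $S^*$ in which the parent of each node is its first neighbor. The left-hand side of (a) counts the trees $S_0$ with tip $v$ that form an initial part $\{u\le v\}$ of $S^*$.

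Call a vertex $z\notin S_0$ \emph{skipped} if it has a neighbor in $S_0$, and making it a child of the first such neighbor places it before $v$. We claim that $S_0$ is an initial part if and only if it has no blocker and no skipped vertex. Necessity is clear. For sufficiency, suppose that $S_0$ and $S^*$ agree on their first $i$ nodes and continue with $y\ne z$, respectively. As there is no blocker, $y$ has the same parent in both trees. So $z$ precedes $y$ when both are attached to the common part. If $z\in S_0$, it also has the same parent in both trees, and then it precedes $y$ in $S_0$. If $z\notin S_0$, it is skipped. Both cases are impossible.

Write the indicator that no vertex is skipped as $\sum_Z(-1)^{|Z|}$, summed over all sets $Z$ of skipped vertices. Attach $Z$ to $S_0$ as above, to get a tree $S$. For blocker-free $S_0$, this is a bijection onto the pairs $(S,Z)$ in which $S$ has tip $v$ and $\Bl(S,E)\subseteq Z\subseteq\Lf(S)$. The sum over $Z$ is $a(S,E)$.

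(b) Expand $|\C_S|$ by (a), and attach the new tree at the tip of $S$. We obtain a sum over trees with a marked spine node of $\pi(\text{first part})\,a(\text{second part})$. By the definition of $\pi$, the sum over the marked node vanishes unless the tree has a single node.
\end{proof}

Let $W$ be a set of nodes. The \emph{key nodes} are the root, the nodes in $W$, and the nodes that do not have exactly one child. They divide $S$ into paths, which we call \emph{segments}.

\begin{lemma}[Properties of $\pi$]\label{lem:pi}\
\begin{itemize}
\item[(a)] If $\pi(S,E)\neq0$, then no edge of $S$, except possibly the one ending at the tip, is a bridge of the graph $S\cup E$.
\item[(b)] Suppose that $W$ contains all endpoints of $E$ and that there are $\sigma$ segments. Then $|\pi(S,E)|\le4^\sigma$. Moreover, $\pi(S,E)$ depends on the length of a segment only through whether that length is $1$.
\end{itemize}
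\end{lemma}
\begin{proof}
Let $\Bl_I$ be the set of nodes $u$ such that $u<v^-$ for some pair $\{u,v\}\in E$ lying in a single piece. The product over the pieces equals $(-1)^{|\Lf(S)|}\ind\{\Bl_I=\Lf(S)\}$.

(a) Suppose that the edge into a node $v$ other than the tip is a bridge. Then no pair of $E$ joins the subtree at $v$ to the rest of $S$. If $v$ is off the spine, the last node of this subtree lies in $\Lf(S)$ and cannot be a blocker, so all terms vanish. If $v$ is on the spine, adding $v$ to $I$ does not change $\Bl_I$, so the terms cancel in pairs.

(b) Let $u,v$ be key nodes. If the segment ending at $v$ has length at least $2$, then $u<v^-$ is equivalent to $u<v$. Further, $\Bl_I$ depends on $I$ only through the key nodes in $I$ and the set of segments whose interior meets $I$. The sum of $(-1)^{|I'|}$ over the nonempty subsets $I'$ of a nonempty interior is $-1$, whatever its size. At most $4^\sigma$ terms remain.
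\end{proof}

An \emph{embedding} $X$ assigns a unit vector, or \emph{step}, to each edge of $S$. This gives each node a site $X_v$, with the root at $\orig$; sites may coincide. Let $E(X)$ be the set of pairs with $|X_u-X_v|=1$ that are not edges of $S$. Put
\[ w(S)=\prod_v\frac1{(\text{number of children of }v)!}. \]
This is the probability that independent uniform labels put all siblings in a prescribed order.

Apply Lemma~\ref{lem:expansion}(b) to the cluster of $o$ in $\eta\cup\{o\}$, and take expectations with the Mecke formula. For small $\lambda$ the sum converges absolutely, because $|\pi|\le2^{|S|}$. The factor $|\C_S|$ contributes $\chi^*$. Therefore
\begin{equation}\label{eq:Phi}
\Phi_j=\sum_{|S|=j}w(S)\sum_X\pi(S,E(X)).
\end{equation}
In particular, $\Phi_0=1$ and $\Phi_1=-\Omega$.

\subsection{Decorations}
We now remove all constraints that require two distant parts of a tree \emph{not} to touch.

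\begin{definition}[Islands and decorations]
Let $|S|\ge2$, and let $W$ be a set of nodes.
\begin{enumerate}
\item A segment is \emph{long} if it has at least $16$ edges. Let $k=k(S,W)$ be the sum of $\min\{\text{length},16\}$ over all segments.
\item Deleting the edges and interior nodes of the long segments splits $S$ into \emph{islands}.
\item A \emph{decoration} is a pair $(W,\ff)$, where $\ff$ is a set of pairs of nodes of $W$ that form a forest when viewed as edges between islands. We write $f=|\ff|$.
\item For a partition $\varpi$ of the islands and $W'\subseteq W$, let $E_{W',\varpi}$ consist of the pairs of $E$ that have both ends in $W'$ and in one class of $\varpi$. We write $E_{W,\ff}$ if $\varpi$ is the partition into the components of $\ff$.
\item $E$ \emph{fits} $(W,\ff)$ if $\ff\subseteq E$, the set of endpoints of $E_{W,\ff}$ is $W$, and $S\cup E_{W,\ff}$ has at most one bridge.
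\end{enumerate}
\end{definition}

There are at most $k$ islands, so $f\le k$. Also $|W|\le k+1$. If some $E$ fits, then $W\ne\varnothing$, and at most one childless node lies outside $W$. There are then at most $2|W|+1$ segments, so
\begin{equation}\label{eq:kW}
k\le48|W|.
\end{equation}

\begin{lemma}[Decomposition of $\pi$]\label{lem:decomp}
For $|S|\ge2$,
\[ \pi(S,E)=\sum_{(W,\ff)\colon E\text{ fits}}c(S,W,\ff,E_{W,\ff}), \]
where $|c|\le16^kk^f$ and $c$ does not depend on the lengths of the long segments.
\end{lemma}
\begin{proof}
By M\"obius inversion, write $\pi(S,E)=\sum_{E'\subseteq E}\pi^\flat(S,E')$. By Lemma~\ref{lem:pi}(a), $\pi^\flat(S,E')=0$ if $S\cup E'$ has two or more bridges. Let $\pi_{W,\varpi}$ be the sum over those $E'$ whose endpoint set is $W$ and whose components on the islands of $W$ form the partition $\varpi$.

This quantity depends only on $E_{W,\varpi}$. If it is nonzero, then $E$ fits $(W,\ff)$ for some forest $\ff$ with components $\varpi$. We set $c=\pi_{W,\varpi}$ for the lexicographically first such forest and $c=0$ for the others.

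Fix $W$ and its islands, and let $\mu$ be the M\"obius function of the partition lattice. A second inversion gives
\[ \pi_{W,\varpi}=\sum_{W'\subseteq W}\ \sum_{\varpi'\le\varpi}(-1)^{|W\setminus W'|}\mu(\varpi',\varpi)\,\pi(S,E_{W',\varpi'}). \]
A class of $i$ islands contributes the factor $\sum(l-1)!$ to $\sum_{\varpi'}|\mu(\varpi',\varpi)|$, where the sum is over its partitions and $l$ is the number of blocks. This factor counts cyclically ordered partitions, so it is at most $i^{i-1}$. Hence $\sum_{\varpi'}|\mu(\varpi',\varpi)|\le k^f$. Lemma~\ref{lem:pi}(b) now gives $|c|\le2^{k+1}k^f4^k\le16^kk^f$, as well as the independence of the lengths.
\end{proof}

We define the majorants $M_0=1$, $M_1=\Omega$ and, for $j\ge2$,
\[ M_j=\sum_{|S|=j}w(S)\sum_{(W,\ff)}16^kk^f\,\#\{X\colon E(X)\text{ fits }(W,\ff)\}. \]
Then $|\Phi_j|\le M_j$. We also put
\[ \Psi(x)=\sum_{j\ge2}\Phi_j\frac{x^{j-1}}{(j-1)!},\qquad M(x)=\sum_{j\ge2}M_j\frac{x^{j-1}}{(j-1)!}. \]

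\subsection{Diagrams}
Take a decorated tree and an embedding such that $E(X)$ fits. Shorten each long segment to its first $16$ edges. Record the resulting decorated tree, its $k$ steps, and the $f$ unit vectors $X_v-X_u$ for $\{u,v\}\in\ff$ with $u<v$. We identify two records that differ by a symmetry of the lattice, and call the result a \emph{diagram} $\Gamma$. Diagrams do not refer to $d$, and there are finitely many for each $k$.

Suppose that the recorded vectors span $\nu$ coordinates, so that $\nu\le2k$. We number these $1,\dots,\nu$. In $\Zd$, the diagram corresponds to $(\Omega)_\nu=\prod_{i=0}^{\nu-1}(\Omega-2i)$ records.

Two nodes of $W$ in the same component of $\ff$ are joined by short segments and pairs of $\ff$. So $\Gamma$ determines $E_{W,\ff}(X)$, and with it the numbers
\[ c_\Gamma=w(S)\,c(S,W,\ff,E_{W,\ff}(X)),\qquad\bar c_\Gamma=w(S)16^kk^f\ge|c_\Gamma|. \]

To recover $(S,X)$ from a record, we insert into each long segment $e$ a walk of length $\ell_e\ge0$ and displacement $y_e$. The only constraint is that the pairs of $\ff$ have their recorded displacements. In coordinate $i$, this is a linear system $Ay^{(i)}=a^{(i)}$, where $a^{(i)}=0$ for $i>\nu$. The matrix $A$ has entries in $\{0,\pm1\}$. It records which long segments lie on the tree path between the ends of each pair of $\ff$.

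No column of $A$ vanishes. Indeed, a long segment cannot consist of bridges, so some pair of $E_{W,\ff}$ has its ends on opposite sides of it. Some pair of $\ff$ then does too.

Let $\Delta=\{\theta\in[0,1]^k\colon\sum\theta_i=1\}$, with Lebesgue measure in $k-1$ of the coordinates. Assign a separate coordinate $\theta_e$ to each long segment $e$. Summing over integer vectors $y$, define
\[ F(x\theta)=\sum_{Ay=0}\ \prod_eI_{y_e}(2x\theta_e),\qquad F_i(x\theta)=\sum_{Ay=a^{(i)}}\ \prod_eI_{y_e}(2x\theta_e), \]
and
\[ P_\Gamma(x,\theta)=x^{k-1}\prod_{i=1}^\nu F_i(x\theta),\qquad h_\Gamma(x)=\int_\Delta P_\Gamma(x,\theta)\dd\theta. \]
All these functions are entire in $x$ with nonnegative Taylor coefficients.

\begin{lemma}[Diagram formula]\label{lem:diagram}
As power series in $x$,
\begin{equation}\label{eq:diagram}
\Psi(x)=\sum_\Gamma c_\Gamma\,(\Omega)_\nu\int_\Delta F(x\theta)^{d-\nu}P_\Gamma(x,\theta)\dd\theta,
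\end{equation}
and the same holds for $M$ with $\bar c_\Gamma$ in place of $c_\Gamma$. Moreover:
\begin{itemize}
\item[(a)] $F(x\theta)=e^{2x}\,\E e^{-2xY}$ for a random variable $Y\in[0,2]$ with mean $1$ whose law depends on $\Gamma$ and $\theta$. For $x\ge0$, we have $1\le F(x\theta)\le I_0(2x)$.
\item[(b)] $P_\Gamma(x,\theta)$ vanishes to order at least $\nu$ at $x=0$.
\end{itemize}
\end{lemma}
\begin{proof}
The exponential generating function of walks in $\Zd$ factorizes over the coordinates. So if $N(\ell)$ counts the admissible insertions with lengths $\ell=(\ell_e)$, then
\[ \sum_\ell N(\ell)\prod_e\frac{(x\theta_e)^{\ell_e}}{\ell_e!}=F^{d-\nu}\prod_{i\le\nu}F_i. \]
The Dirichlet integral gives $\int_\Delta\prod_e\theta_e^{\ell_e}/\ell_e!\dd\theta=1/(j-1)!$, where $j=k+\sum\ell_e$ is the size of the tree. Now~\eqref{eq:diagram} follows from~\eqref{eq:Phi} and Lemma~\ref{lem:decomp}.

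(a) Let $\xi$ be uniform on the $f$-dimensional torus. Fourier inversion gives the formula with $Y=1-\sum_e\theta_e\cos(A^{\top}\xi)_e$. As no column of $A$ vanishes, each $(A^\top\xi)_e$ is uniform modulo $2\pi$. So $\E Y=1$, and Jensen's inequality gives both bounds.

(b) A nonzero term $x^{j-1}$ of $P_\Gamma$ comes from an embedded tree with $j$ edges that spans all $\nu$ coordinates and has a contact. The tree path between the ends of a contact has length at least $2$ and displacement of norm $1$. It therefore uses some coordinate twice, and $j-1\ge\nu$.
\end{proof}

\section{Bounds on trees and diagrams}\label{sec:bounds}
In this section, the steps of $X$ are independent uniform unit vectors. Let $\kappa$ be the number of nodes that are endpoints of $E(X)$.

\begin{lemma}[Few nodes have contacts]\label{lem:contacts}
Let $K,\eps,L>0$. For all large $d$, every tree with $|S|\le Kd$ satisfies $w(S)\,\p(\kappa\ge\eps d)\le e^{-Ld}$.
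\end{lemma}
\begin{proof}
We may assume that $w(S)\ge e^{-Ld}$. If $i$ nodes have $N$ children in total, then $w(S)\le i^N/N!\le(ei/N)^N$. Applying this twice gives the following.
\begin{itemize}
\item[(i)] For every $\zeta>0$ there is $\delta>0$, independent of $d$ and $S$, such that any set of at most $\delta d$ nodes has at most $\zeta d$ descendants within two generations, counting the set itself.
\end{itemize}
We reveal the steps in the order $<$. A union bound gives the following.
\begin{itemize}
\item[(ii)] If each step has conditional probability at most $\delta<1$ of having some property, then at least $\zeta d$ steps have it with probability at most $2^{Kd}\delta^{\zeta d}$.
\end{itemize}

\emph{Claim.} For every $\zeta>0$ there is $\delta>0$ such that, with probability at least $1-e^{-(L+1)d}$, every set $V$ of at most $\delta d$ sites has at most $\zeta d$ nodes within distance $2$.

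Call a non-root node $v$ \emph{inward} if $|X_v-y|\le2$ and $|X_v-y|<|X_{v^-}-y|$ for some $y\in V$. A node within distance $2$ of $V$ descends, within two generations, from the root or from an inward node. By (i), it suffices to show that there are fewer than $\delta'd$ inward nodes, for a suitable $\delta'=\delta'(\zeta)>0$.

For $y\in V$, let $u_y$ be the first node within distance $3$ of $y$, if there is one. Let $V'$ be the set of these nodes. Let $Z$ be the set of coordinates in which some $X_{u_y}$ differs from its $y$. Then $|V'|\le\delta d$ and $|Z|\le3\delta d$.

If $v$ is inward for $y$, then $u_y\le v^-$ and $|X_{v^-}-X_{u_y}|\le6$. The step into $v$ uses a coordinate in which $X_{v^-}$ and $y$ differ. This coordinate therefore satisfies one of two conditions:
\begin{itemize}
\item it lies in $Z$; or
\item $X_{v^-}$ and $X_u$ differ in it, for some $u\in V'$ with $u<v$ and $|X_{v^-}-X_u|\le6$.
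\end{itemize}
For a \emph{fixed} pair $(V',Z)$ of the above sizes, a step has this property with conditional probability at most $9\delta$. There are at most $2^{Kd+1+d}$ such pairs. By (ii), the probability that some $V$ has at least $\delta'd$ inward nodes is at most $2^{(2K+1)d+1}(9\delta)^{\delta'd}$. The claim follows for small $\delta$.

Now take $\delta$ from the claim with $\zeta=\eps/2$. Call $v$ \emph{late} if there is $u<v$ such that either $X_u=X_v$, or $|X_u-X_v|=1$ and $X_u\ne X_{v^-}$. Such a node $u$ lies at distance $1$ or $2$ from $X_{v^-}$, and it makes $v$ late for at most two choices of the step. So if at most $\zeta'd$ earlier nodes lie within distance $2$ of $X_{v^-}$, then $v$ is late with conditional probability at most $\zeta'$. Choose $\zeta'$ small, and use (ii) together with the claim for single sites. Outside an event of probability $2e^{-(L+1)d}$, there are at most $\delta d$ late nodes.

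Let $\{u,v\}\in E(X)$ with $u<v$. Either $v$ is late, or $X_u=X_{v^-}$. In the second case $u\neq v^-$, and the later of these two nodes is late. In both cases, $u$ and $v$ are within distance $1$ of a late node. Applying the claim to the sites of the late nodes gives $\p(\kappa\ge\eps d)\le3e^{-(L+1)d}\le e^{-Ld}$.
\end{proof}

\begin{lemma}[Superexponential decay of diagrams]\label{lem:decay}
For all $R,\eps>0$ and all large $k$,
\[ \sum_{\Gamma\colon k(\Gamma)=k}\bar c_\Gamma\,k^\nu h_\Gamma(R)\le\eps^k. \]
\end{lemma}
\begin{proof}
The left-hand side does not involve $d$, and we are free to choose $d=4k$. Then $(\Omega)_\nu\ge k^\nu$. Since $F\ge1$, the left-hand side is at most the contribution of these diagrams to $M(R)$. By~\eqref{eq:kW}, that contribution is at most
\begin{equation}\label{eq:real}
16^k\sum_{j\ge2}\frac{R^{j-1}\Omega^j}{(j-1)!}\sum_{|S|=j}w(S)\sum_{W\colon k(S,W)=k}\ \sum_\ff k^f\,\p\big(\ff\subseteq E(X),\ \kappa\ge k/48\big).
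\end{equation}

The long segments form a tree on the islands. So we can extend $\ff$ to a spanning tree of the islands by using all but $f$ of the long segments. Fix the displacements of the pairs in $\ff$, in one of $\Omega^f$ ways, and condition on all steps outside the $f$ unused segments. The displacement of each unused segment is then prescribed. For $\ell\ge16$, we have $\sup_yD^{*\ell}(y)\le\int\widehat D^{16}=D^{*16}(\orig)\le C\Omega^{-8}$. Hence
\[ \p(\ff\subseteq E(X))\le(C\Omega^{-7})^f. \]

There are at most $(k+1)^{2f}$ forests with $f$ pairs, and $\Omega=8k$. So $\sum_\ff k^f\p(\ff\subseteq E(X))^{1/2}\le2$ for large $k$. By the Cauchy--Schwarz inequality, \eqref{eq:real} is at most
\[ 4\cdot16^k\sum_{j\ge2}\frac{R^{j-1}(8\Omega)^j}{(j-1)!}\ \max_{|S|=j}\big(w(S)\,\p(\kappa\ge d/192)\big)^{1/2}. \]
If $K$ is large, the terms with $j>Kd$ contribute at most $\eps^k/2$, by Stirling's formula. The other terms contribute at most $e^{\O(k)}e^{-Ld/2}$ for every $L$, by Lemma~\ref{lem:contacts}.
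\end{proof}

\begin{lemma}[Bounds on the majorants]\label{lem:M}
Let $R,C,\eps>0$. Uniformly for $0\le x\le R$, $0\le j\le R\Omega$ and $\lambda\le\lambda_c$,
\begin{align}
\sum_\Gamma\bar c_\Gamma\,C^k(\Omega+k)^\nu h_\Gamma(R)&=\O(e^{\eps\Omega}),\label{eq:Ma}\\
e^{-\Omega x}M(x)&=\O\big(e^{(\eps-g(x))\Omega}\big),\label{eq:Mb}\\
\lambda^jM_j&=\O\big(e^{(\eps-g(j/\Omega))\Omega}\big).\label{eq:Mc}
\end{align}
\end{lemma}
\begin{proof}
Let $\eps\le1$. Since $\nu\le2k$, we have $(\Omega+k)^\nu\le k^\nu(2/\eps)^{2k}e^{\eps\Omega}$. So~\eqref{eq:Ma} follows from Lemma~\ref{lem:decay}. Lemma~\ref{lem:diagram}(a) gives $M(x)\le I_0(2x)^d\sum_\Gamma\bar c_\Gamma\Omega^\nu h_\Gamma(R)$, which proves~\eqref{eq:Mb}.

For $j\geq2$, use $M_j\le M(x)(j-1)!/x^{j-1}$ at $x=j/\Omega$, together with $j!\le e\sqrt j(j/e)^j$ and $(\Omega\lambda_c)^j=\O(1)$. This proves~\eqref{eq:Mc}; the cases $j\le1$ are trivial.
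\end{proof}

\section{Analysis of the expansion at the critical point}\label{sec:analysis}
\subsection{Truncation}
\begin{proof}[Proof of Lemma~\ref{lem:trunc}]
Let $\lambda_c/2\le\lambda<\lambda_c$, and consider the graph on $\eta\cup\{o\}$. The cluster $\C(o)$ is almost surely finite. Let $\mathcal B$ be the set of points that can be reached from $o$ without crossing a bridge.

If $\pi(S,E)\ne0$, then all nodes of $S$ other than the tip lie in $\mathcal B$, by Lemma~\ref{lem:pi}(a). So on $\{|\mathcal B|\le n\}$, Lemma~\ref{lem:expansion}(b) remains true when the sum is restricted to $|S|\le n$. By the Mecke formula, the restricted sum has expectation $\Phi_{\le n}(\lambda)\chi^*$. Therefore
\begin{equation}\label{eq:error}
\big|\Phi_{\le n}(\lambda)\chi^*-1\big|\le1+\E\Big[\ind\{|\mathcal B|>n\}\,|\C(o)|\sum_{|S|\le n}|\pi(S,E)|\Big].
\end{equation}

\emph{Enlarging the trees.} Call a subtree \emph{tight} if $S\cup E$ has at most one bridge. Suppose that $|\mathcal B|>n$, and start with a tree $S$ that contributes to~\eqref{eq:error}. It is tight.

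As long as the current tree has fewer than $n/2$ edges, it misses a point of $\mathcal B$. So some edge that is not a bridge leaves the tree. Follow a cycle through this edge until it first returns to the tree, and call the resulting path an \emph{ear}. If the ear has at most $n/2$ interior points, we attach them to the tree as a new branch. The tree stays tight. We end with a tight tree $S'\supseteq S$ such that either
\begin{itemize}
\item[(A)] $n/2\le|S'|\le n$, or
\item[(B)] $|S'|<n/2$ and $S'$ has an ear with more than $n/2$ interior points.
\end{itemize}

Let $S'$ be tight with $|S'|=j\ge2$, and let $W$ be the set of endpoints of its contacts. Its contact set fits $(W,\ff)$ for a maximal forest $\ff$ of contacts. Put $k=k(S',W)$.

A subtree $S\subseteq S'$ with $\pi\neq0$ has $\Lf(S)\subseteq W$. It is determined by $\Lf(S)$ and its tip, so there are at most $(j+1)2^{k+1}$ such subtrees. Apart from its tip, all key nodes of $S$ are key nodes of $S'$. Lemma~\ref{lem:pi}(b) therefore gives $|\pi|\le4^{k+1}$. It follows that
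\begin{equation}\label{eq:sub}
\lambda^j\sum_{|S'|=j}w(S')\sum_{X\text{ tight}}\ \sum_{S\subseteq S'}|\pi(S,E)|\le8(j+1)\lambda^jM_j,
\end{equation}
and this also holds for $j\le1$.

\emph{Case (A).} Bound $|\C(o)|$ by the sum, over the nodes of $S'$, of the size of the cluster of that node after the other nodes are deleted. By the Mecke formula, \eqref{eq:sub} and~\eqref{eq:Mc}, this case contributes at most
\[ \chi^*\sum_{n/2\le j\le n}8(j+1)^2\lambda^jM_j=\chi^*\,\O\big(e^{-g(K/2)\Omega/3}\big). \]

\emph{Case (B).} For extra points at sites $a,a',y$, we have the tree-graph bound (compare~\cite{AN})
\begin{equation}\label{eq:BK}
\E\big[\ind\{a\leftrightarrow a'\}\,|\C(y)|\big]\le\chi^*\,(\tau^*+\lambda\tau^**\tau^*)(a'-a),
\end{equation}
where $\C(y)$ is the cluster in $\eta\cup\{y\}$. To see this, fix a path from $a$ to $a'$. Each point of $\C(y)$ is joined, disjointly from that path, either to $y$ or to an interior point of the path. The Mecke formula and the BK inequality then give~\eqref{eq:BK}.

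Apply the Mecke formula to $S'$ and to the first $\ell=\lfloor n/2\rfloor$ interior points of the ear. Bound $|\C(o)|$ by the at most $n+1$ clusters of these points, as in case (A), and use~\eqref{eq:BK} for the rest of the ear. There are at most $(j+1)^2$ choices for the ends of the ear. So this case contributes at most
\[ \chi^*\,(n+1)\sum_{j<n/2}8(j+1)^3\lambda^jM_j\ \sup_y\big((\lambda J)^{*\ell}*(\tau^*+\lambda\tau^**\tau^*)\big)(y). \]
By~\eqref{eq:Mc}, the sum over $j$ is $\O(e^{\eps\Omega})$ for every $\eps>0$. We have $(\Omega\lambda)^\ell=\O(1)$. By the infra-red bound, the Cauchy--Schwarz inequality and~\eqref{eq:return}, the supremum is at most
\[ C\Omega\int\frac{|\widehat D|^\ell}{(1-\widehat D)^2}\le C'\Omega\,D^{*2\ell}(\orig)^{1/2}=\O\big(\Omega^2e^{-g(K/2)\Omega/2}\big). \]
Thus case (B) also contributes $\chi^*\,\O(e^{-g(K/2)\Omega/3})$.

Both bounds are uniform in $\lambda$. Divide~\eqref{eq:error} by $\chi^*$ and let $\lambda\nearrow\lambda_c$. Since $\chi^*\to\infty$ and $\Phi_{\le n}$ is a polynomial, the lemma follows.
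\end{proof}

\subsection{Passage to the Borel plane}
\begin{proof}[Proof of Lemma~\ref{lem:laplace}]
Choose $R$ with $g(R)=T$.

\emph{Step 1: from partial sums to an integral.} Choose $K\ge eR+T+1$ with $g(K/2)\ge3T$, and let $n=\lceil K\Omega\rceil$. Let $\Psi_{\le n}$ and $M_{\le n}$ consist of the terms with $j\le n$. By Lemma~\ref{lem:trunc},
\[ 1-\Omega\lambda_c+\int_0^\infty e^{-x/\lambda_c}\Psi_{\le n}(x)\dd x=\Phi_{\le n}(\lambda_c)=\O(e^{-T\Omega}). \]
We use~\eqref{eq:Mb} with $\eps=1$ on three ranges of $x$.
\begin{itemize}
\item On $[0,R]$, we have $|\Psi-\Psi_{\le n}|\le e^{-n}M(eR)=\O(e^{-T\Omega})$.
\item On $[R,2K]$, we have $e^{-x/\lambda_c}M_{\le n}(x)=\O(e^{-(T-1)\Omega})$.
\item On $[2K,\infty)$, the logarithmic derivative of $e^{-x/\lambda_c}M_{\le n}(x)$ is at most $-1/\lambda_c+(n-1)/(2K)\le-1$.
\end{itemize}
Consequently,
\begin{equation}\label{eq:integral}
1-\Omega\lambda_c+\int_0^Re^{-(\Omega+m_c)x}\Psi(x)\dd x=\O\big(e^{-(T-1)\Omega}\big).
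\end{equation}

\emph{Step 2: a uniform change of variables.} For a diagram $\Gamma$ and $\theta\in\Delta$, put
\[ g_\theta(x)=x-\tfrac12\log F(x\theta)=-\tfrac12\log\E e^{-2xY}. \]
By Lemma~\ref{lem:diagram}(a), $g_\theta\ge g$ on $[0,\infty)$, and $g_\theta'(x)\ge e^{-4|x|}$ for real $x$. On the strip $|\operatorname{Im}x|\le1/4$, we have $\operatorname{Re}\E e^{-2xY}\ge\frac12e^{-4|x|}$. So the functions $g_\theta$ are holomorphic and locally bounded on this strip, uniformly in $\Gamma$ and $\theta$.

It follows that $\operatorname{Re}g_\theta'$ is bounded below by a positive constant on a fixed convex neighborhood of $[0,R]$, and $g_\theta$ is injective there. Also $g_\theta([0,R])\supseteq[0,T]$. By Koebe's one-quarter theorem, there is $\delta>0$ such that the inverse $x_\theta(t)$ is holomorphic on the $2\delta$-neighborhood of $[0,T]$. On this set,
\[ |x_\theta|\le R+1,\qquad|x_\theta'|\le C,\qquad|F(x_\theta\,\theta)|\ge1/C. \]
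The constants $\delta$ and $C$ depend only on $T$. Let $U$ be the open $\delta$-neighborhood of $[0,T]$.

Insert~\eqref{eq:diagram} into~\eqref{eq:integral}; the sum converges absolutely by Lemma~\ref{lem:M}. Note that $e^{-\Omega x}F^d=e^{-\Omega g_\theta(x)}$. By~\eqref{eq:Ma} and $F\geq1$, the region where $g_\theta(x)>T$ contributes $\O(e^{-(T-1)\Omega})$. Elsewhere we substitute $t=g_\theta(x)$. Up to this error, the integral in~\eqref{eq:integral} becomes
\begin{equation}\label{eq:sumG}
\sum_\Gamma c_\Gamma\,(\Omega)_\nu\,\Lap_T\,\varphi_\Gamma(m_c,\cdot),
\end{equation}
where
\[ \varphi_\Gamma(m,t)=\int_\Delta e^{-mx_\theta(t)}\,F\big(x_\theta(t)\theta\big)^{-\nu}P_\Gamma\big(x_\theta(t),\theta\big)\,x_\theta'(t)\dd\theta. \]
The function $\varphi_\Gamma$ is entire in $m$ and holomorphic in $t$ on the $2\delta$-neighborhood. Since $P_\Gamma$ has nonnegative Taylor coefficients and $\nu\le2k$,
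\begin{equation}\label{eq:phibound}
|\varphi_\Gamma(m,t)|\le e^{|m|(R+1)}\,C^k\,h_\Gamma(R+1).
\end{equation}
By Lemma~\ref{lem:diagram}(b), $\varphi_\Gamma$ vanishes to order at least $\nu$ at $t=0$, and its coefficient of $t^\nu$ does not depend on $m$.

\emph{Step 3: absorbing the factor $(\Omega)_\nu$.} Define
\[ b_\Gamma=\prod_{i=0}^{\nu-1}(\partial_t-2i)\,\varphi_\Gamma,\qquad b=\sum_\Gamma c_\Gamma b_\Gamma. \]
By Cauchy's estimates, applying $i\le\nu$ of the factors to $\varphi_\Gamma$ multiplies the bound~\eqref{eq:phibound} on $U$ by at most $(Ck)^i$. Lemma~\ref{lem:decay} therefore shows that the series for $b$ converges locally uniformly on $\mathbb C\times U$. Each $b_\Gamma(m,0)=\partial_t^\nu\varphi_\Gamma(m,0)$ is independent of $m$, and so is $b(m,0)$.

Finally, apply the identity
\[ (\Omega-2i)\Lap_T\varphi=\Lap_T(\partial_t-2i)\varphi+\varphi(0)-e^{-T\Omega}\varphi(T) \]
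successively for $i=0,\dots,\nu-1$. All boundary terms at $0$ vanish, so
\[ \big|(\Omega)_\nu\Lap_T\varphi_\Gamma(m_c,\cdot)-\Lap_Tb_\Gamma(m_c,\cdot)\big|\le e^{-T\Omega}\,C^k(\Omega+k)^\nu h_\Gamma(R+1). \]
By~\eqref{eq:Ma}, the sum~\eqref{eq:sumG} equals $\Lap_Tb(m_c,\cdot)+\O(e^{-(T-1)\Omega})$. Together with~\eqref{eq:integral}, this proves the lemma.
\end{proof}

\end{document}
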